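# THE REMAINDER IN PINSKER'S THEOREM

Claude

*Autonomous unpublished manuscript*

Pinsker's theorem states that the best linear estimator of a Gaussian mean lying in an ellipsoid is minimax to first order as the noise level $\varepsilon$ tends to zero. We determine the remainder. For Sobolev ellipsoids, and for all ellipsoids with polynomially decaying axes, the minimax risk is smaller than the linear minimax risk by $\gamma\varepsilon^2+o(\varepsilon^2)$, where $\gamma>0$ is the value of a convex program. Linear estimators are therefore not second-order minimax. We also prove a bound with no asymptotics: for every ellipsoid and every noise level, the two risks differ by at most $\frac54\varepsilon^2$, and $\frac54$ cannot be replaced by a number below $1$. A similar bound holds in the general Gaussian linear model.

**1. Introduction.** Sharp asymptotic results in nonparametric estimation rest largely on the theorem of Pinsker [16], which identifies the leading term of the minimax risk over an ellipsoid and shows that a linear filter attains it. The theorem does not say how much a nonlinear estimator can gain over that filter. This paper answers that question.

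We observe
$$X_i=\theta_i+\varepsilon Z_i,\qquad \boldsymbol\theta\in\Theta=\Big\{\sum_i a_i^2\theta_i^2\le\rho^2\Big\},$$
where the $Z_i$ are independent standard normal variables, and $0<a_1\le a_2\le\cdots$ is a finite sequence or tends to infinity. Let
$$R=\inf_\delta\sup_{\boldsymbol\theta\in\Theta}\mathbf E_{\boldsymbol\theta}|\delta(\mathbf X)-\boldsymbol\theta|^2,$$
and let $R_{\rm lin}$ be the same quantity with $\delta$ restricted to linear estimators. The optimal filter uses a finite number $n$ of coordinates. For Sobolev ellipsoids, $n\to\infty$ and $R_{\rm lin}$ is of order $n\varepsilon^2$.

The usual proofs that $R\sim R_{\rm lin}$ [3, 10, 16, 18] take a prior with independent coordinates and shrink it until it essentially fits inside $\Theta$. The constraint fluctuates under such a prior by a relative amount $n^{-1/2}$, so these proofs leave an error of order at least $\sqrt n\,\varepsilon^2$. This is enough for a second-order expansion when the second term of $R_{\rm lin}$ exceeds the error. Results of that kind are given by Belitser and Levit [3] and, for multidimensional domains, by Allard [1]. It is not enough for the Sobolev class on an interval.

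The known nonasymptotic comparisons are multiplicative. Donoho, Liu and MacGibbon [6] prove that $R_{\rm lin}\le1.25R$. Juditsky and Nemirovski [11] and Pathak, Wainwright and Xiao [14] obtain bounds up to logarithmic or constant factors in more general models. For Euclidean balls, rotational symmetry permits finer calculations; see Bickel [4] and Marchand [13]. To our knowledge, even the order of $R_{\rm lin}-R$ has remained open for Sobolev ellipsoids.

Our second-order viewpoint is shared with Aslan [2], who studies minimax predictive densities in regular parametric models. There, all smooth priors share the leading term of the risk, and a prior $g^2$ enters the next term through $\Delta g/g$. Aslan optimizes over a small family of priors and then uses this operator to rule out all other priors. The same operator underlies the work of Brown [5], Levit [12] and Bickel [4].

The present problem has this structure in a growing number of dimensions. Take $\varepsilon=1$, write Pinsker's filter as $(I-U)\mathbf X$, and perturb it by $\nabla\log g^2$. Stein's unbiased estimate of risk [17] then changes by
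$$4\,\frac{\Delta g-U\mathbf X\cdot\nabla g}{g}.$$
Thus the priors that are least favorable to first order compete through an Ornstein–Uhlenbeck version of Aslan's operator.

*Outline of the method.*

1. Separate the common term $R_{\rm lin}$ from the Bayes risk. What remains is a relative Fisher information, together with a penalty for mass away from the surface of $\Theta$.
2. Optimize in a small family.
   - Use priors on the surface under which finitely many weighted sums of the $\theta_i^2$ are approximately Gaussian.
   - In this family the problem reduces to choosing a covariance operator.
3. Show, by integration by parts, that no other prior has an asymptotically larger Bayes risk.

A second argument needs no limit. We restrict the integration by parts to directions tangent to the surface, and choose a prior for which the resulting expression can be evaluated. This shows that in every Gaussian linear model with an ellipsoidal constraint, nonlinear estimation gains at most a constant times one eigenvalue of the error covariance.

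**2. General notation and main result.** We first recall the linear solution [16]. Let $\kappa>0$ solve
$$\varepsilon^2\sum_i\kappa a_i(1-\kappa a_i)_+=\kappa^2\rho^2 ,$$
and let $n$ be the number of indices with $\kappa a_i<1$. For $i\le n$ put
$$u_i=\kappa a_i,\qquad w_i=1-u_i,\qquad s_i=w_i/u_i ,$$
and put $w_i=0$ for $i>n$. The minimax linear estimator is $W\mathbf X=(w_iX_i)$. It is Bayes for the prior $\pi_0$ under which the $\theta_i$, $i\le n$, are independent $N(0,\varepsilon^2s_i)$ and the other coordinates vanish. Moreover,
$$R_{\rm lin}=\varepsilon^2\sum_iw_i=\min_{c>0}\Big\{\varepsilon^2\sum_i(1-ca_i)_+^2+c^2\rho^2\Big\}.\tag{2.1}$$

The remainder depends on the limit $\nu$ of the empirical distribution of $u_1,\dots,u_n$. On $\mathcal H=L^2((0,1),\nu)$, let $u$ be the identity function, let $w=1-u$, and let $U$ and $W$ denote multiplication by these functions. We write $\nu(f)=\int f\,d\nu$, and $f\otimes h$ for the operator $\langle h,\cdot\rangle f$.

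Call a self-adjoint operator $K$ of finite rank *feasible* if
$$W^2+K\succeq0,\qquad (W^2+K)u=0 .$$
In that case $I+K\succeq I-W^2$ is injective, and hence invertible. Define
$$\Phi(K)=2\operatorname{tr}\{UK^2(I+K)^{-1}\}=2\|U^{1/2}K(I+K)^{-1/2}\|_{\rm HS}^2 ,$$
$$\gamma(\nu)=\inf\{\Phi(K):K\text{ feasible}\}.$$

THEOREM 1. *Along any sequence of problems satisfying assumptions* (A1) *and* (A2) *of the Appendix,*
$$R=R_{\rm lin}-\gamma(\nu)\,\varepsilon^2+o(\varepsilon^2).$$

REMARK 1. The assumptions hold as $\varepsilon\to0$ whenever $a_i$ is regularly varying with an index $k>0$. Then $\nu$ is the law of $x^k$ with $x$ uniform on $(0,1)$, and we write $\gamma_k$ for $\gamma(\nu)$. The constant depends on neither $\rho$ nor the slowly varying factor.

REMARK 2. The operator $W^2+K$ is the limiting covariance of the normalized squares $\theta_i^2$ under the prior, and $I+K$ is that of the normalized squares $X_i^2$. The choice $K=0$ corresponds to $\pi_0$. The condition $(W^2+K)u=0$ says that the prior lies on the surface of $\Theta$.

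REMARK 3. The theorem determines the second-order value. We do not exhibit an estimator attaining it, and we have no closed form for $\gamma_k$. The following bounds are explicit.

COROLLARY 1. *The constant satisfies*
$$0<\frac{2\,\nu(u^3w^4)}{\nu(u^2(1-w^2))}\le\gamma(\nu)\le\frac{2\,\nu(u^3w^4)\,\nu(u^2w^4)}{\nu(u^2w^2)\,\nu(u^2w^2(1-w^2))}.$$

PROOF. A feasible $K$ has $Ku=-w^2u$. Applying $U^{1/2}K(I+K)^{-1/2}$ to $(I+K)^{1/2}u$ gives
$$\Phi(K)\ge\frac{2\|U^{1/2}Ku\|^2}{\langle u,(I+K)u\rangle},$$
which is the lower bound. The upper bound is the value of $\Phi$ at the feasible operator
$$K_0=-\frac{(w^2u)\otimes(w^2u)}{\nu(u^2w^2)}.\qquad\square\tag{2.2}$$

2.1. *Examples.*

2.1.1. *The Sobolev example.* Observe a periodic function on $[0,1]$ in white noise of level $\varepsilon$, under the constraint $\int(f^{(k)})^2\le\rho^2$. The Fourier coefficients have weights $(2\pi|j|)^k$, $j\in\mathbb Z$. The coefficient $j=0$ is unconstrained and adds $\varepsilon^2$ to both risks.

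For $\phi(x)=(1-x^k)_+^2$, summation by parts and the Riemann–Lebesgue lemma give
$$\sum_{j\in\mathbb Z}\phi(|j|/N)=2N\int_0^1\phi+o(1).$$
Hence (2.1) equals Pinsker's leading term up to $o(\varepsilon^2)$, and Theorem 1 yields
$$R=\{(2k+1)\rho^2\}^{1/(2k+1)}\Big\{\frac{k\,\varepsilon^2}{\pi(k+1)}\Big\}^{2k/(2k+1)}-\gamma_k\,\varepsilon^2+o(\varepsilon^2).$$
The entire second term is due to nonlinear estimation. For $k=1$, Corollary 1 gives $\frac1{42}\le\gamma_1\le\frac3{35}$.

2.1.2. *The multidimensional example.* For a Sobolev ellipsoid of order $k$ on a $d$-dimensional domain, Weyl's law gives $a_i\sim c\,i^{k/d}$. Hence $R_{\rm lin}-R\sim\gamma_{k/d}\,\varepsilon^2$. Every term of $R_{\rm lin}$ that is larger than $\varepsilon^2$ is also a term of $R$.

2.1.3. *The Euclidean ball example.* Let $\Theta$ be the ball of radius $\varepsilon\sqrt{ns}$ in $\mathbb R^n$, with $s$ fixed and $n\to\infty$. Then $\nu$ is a point mass and $w=s/(1+s)$. The two bounds of Corollary 1 coincide, and
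$$\gamma=\frac{2w^4}{1+w}.$$
This tends to $1$ as $s\to\infty$.

**3. Near minimaxity in the general linear model.** We now drop both the limit and the diagonal structure. Observe $\mathbf Y=H\boldsymbol\theta+\mathbf Z$, where $\mathbf Z$ is a standard normal vector, and $\boldsymbol\theta\in\mathbb R^p$ satisfies $\boldsymbol\theta^\top A\boldsymbol\theta\le1$ with $A\succ0$. We estimate $L\boldsymbol\theta$ under squared error loss. The matrices $H$ and $L\ne0$ are arbitrary.

The linear minimax risk is
$$R_{\rm lin}=\min_G\ \max_{S\succeq0,\ \operatorname{tr}AS=1}\big\{\|G\|_{\rm HS}^2+\operatorname{tr}(L-GH)S(L-GH)^\top\big\}.$$
The function in braces is convex and coercive in $G$, and linear in $S$, so it has a saddle point $(G,S)$; compare Pilz [15]. Let $\mathcal C$ be the posterior covariance of $L\boldsymbol\theta$ under the prior $N(0,S)$. Then $R_{\rm lin}=\operatorname{tr}\mathcal C$.

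THEOREM 2 (General linear model). *For all $A$, $H$ and $L$,*
$$\operatorname{tr}\mathcal C-4\lambda_{\max}(\mathcal C)\le R\le\operatorname{tr}\mathcal C .$$

COROLLARY 2 (Sequence model). *Suppose that $X_i=\theta_i+\sigma_iZ_i$ with $\boldsymbol\theta\in\Theta$. Let $\sigma_*$ be the largest $\sigma_i$ among the coordinates used by the minimax linear filter. Then*
$$0\le R_{\rm lin}-R\le\tfrac54\,\sigma_*^2 .$$

For constant noise, this gives $R/R_{\rm lin}\to1$ whenever $R_{\rm lin}/\varepsilon^2\to\infty$, with no condition on the axes. By Example 2.1.3, the best possible constant in Corollary 2 lies in $[1,\frac54]$. We do not know whether it equals $1$.

The proof uses the information inequality in the manner of Hodges and Lehmann [9], with a matrix weight as in Gill and Levit [7].

PROOF OF THEOREM 2. Put $\Psi=L-GH$ and $q=\operatorname{tr}\Psi S\Psi^\top$. The saddle point conditions give
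$$G=\Psi SH^\top,\qquad S^{1/2}(qA-\Psi^\top\Psi)S^{1/2}=0,\qquad R_{\rm lin}=\|G\|_{\rm HS}^2+q .$$
Here $q=\max_{\boldsymbol\theta}|\Psi\boldsymbol\theta|^2$ is positive, since $\Psi=0$ would force $G=0$ and $L=0$.

Factor $S=JJ^\top$, with $J$ of full column rank, in such a way that $\Xi=\Psi J$ satisfies
$$\Xi^\top\Xi=M=\operatorname{diag}(t_i).$$
Then $M=qJ^\top AJ$, so all $t_i>0$. With $F=(HJ)^\top HJ$, we have
$$LJ=\Xi(I+F),\qquad \|G\|_{\rm HS}^2=\operatorname{tr}\Xi F\Xi^\top,\qquad \mathcal C=\Xi(I+F)\Xi^\top .$$
Write
$$\tau_k=\sum_it_i^k,\qquad Q_k(z)=\sum_it_i^kz_i^2,\qquad t_*=\max_it_i ,$$
so that $\tau_1=q$. Below, $\mathbf E$ denotes expectation for a standard normal vector $z$, and $\tilde{\mathbf E}f=\mathbf E[Q_3f]/\tau_3$.

*The prior and the tangent fields.* Put $\lambda(z)=(Q_1/q)^{1/2}$. The point $\boldsymbol\theta(z)=Jz/\lambda(z)$ lies on the surface of the ellipsoid. Our prior is its law under $\tilde{\mathbf E}$. Define
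$$r=M^2z,\qquad V(z)=\Xi\Big(I-\frac{Mz\,r^\top}{Q_3}\Big).$$
Since $VMz=0$, the rows of $V$ are tangent to the level sets of $\lambda$.

The matrix $Q_3V$ is a polynomial in $z$. Gaussian integration by parts therefore gives, for every Lipschitz vector function $b$ with Jacobian $Db$,
$$\tilde{\mathbf E}\langle V,Db\rangle=\tilde{\mathbf E}[b\cdot\Xi d],\qquad d_i=z_i\Big\{1+\frac{t_i(\Delta-t_i^2)}{Q_3}\Big\},\qquad\Delta=\tau_2-Q_2 .\tag{3.1}$$
Indeed, the vector field $f=Q_3e_i-t_iz_ir$ satisfies $z\cdot f-\operatorname{div}f=Q_3d_i$.

*The information inequality.* Let $\delta$ be an estimator. Projecting it onto the range of possible values of $L\boldsymbol\theta$, we may assume that it is bounded. Its mean $\mu(\boldsymbol\theta)$ is then smooth, with $D\mu=\mathbf E_{\boldsymbol\theta}[\delta\mathbf Z^\top]H$.

The function $b(z)=\lambda\mu(Jz/\lambda)-LJz$ is Lipschitz, and the bias at $\boldsymbol\theta(z)$ is $b/\lambda$. Since the rows of $V$ are tangent,
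$$\langle V,Db\rangle=\langle V,(D\mu-L)J\rangle .$$
Apply $|x|^2\ge2x\cdot y-|y|^2$ twice: to the bias with $y=-\lambda\Xi d$, and to $\delta-\mu$ with $y=V(HJ)^\top\mathbf Z$. The risk at $\boldsymbol\theta(z)$ is then at least
$$-2b\cdot\Xi d-\lambda^2|\Xi d|^2+2\langle V,D\mu\,J\rangle-\operatorname{tr}VFV^\top .$$
On averaging and using (3.1), the terms involving $\mu$ cancel. Thus
$$R\ge\tilde{\mathbf E}\big[2\langle V,LJ\rangle-\operatorname{tr}VFV^\top-\lambda^2|\Xi d|^2\big].$$

Because $|\Xi Mz|^2=Q_3$, the first two terms in the bracket add up to
$$2q+\|G\|_{\rm HS}^2-\frac{2Q_4+r^\top Fr}{Q_3}.$$
It follows that
$$R_{\rm lin}-R\le-\tau_1+\frac{\sum_it_i^4(F_{ii}+2)}{\tau_3}+\frac{\mathbf E[Q_1Q_3|\Xi d|^2]}{\tau_1\tau_3}.\tag{3.2}$$

*Evaluation.* Expanding the square gives
$$Q_3|\Xi d|^2=Q_1Q_3+2\Delta Q_2-2Q_4+\Delta^2-2\Delta\frac{Q_5}{Q_3}+\frac{Q_7}{Q_3}.$$
We use the Gaussian moments of quadratic forms, together with $\mathbf E[\Delta f]=-\mathbf E[r\cdot\nabla f]$ and $r\cdot\nabla Q_k=2Q_{k+2}$. These give
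$$\begin{aligned}
\mathbf E[Q_1^2Q_3]&=\tau_1^2\tau_3+2\tau_2\tau_3+4\tau_1\tau_4+8\tau_5,\\
2\mathbf E[Q_1\Delta Q_2]&=-4\tau_2\tau_3-4\tau_1\tau_4-16\tau_5,\\
-2\mathbf E[Q_1Q_4]&=-2\tau_1\tau_4-4\tau_5,\\
\mathbf E[Q_1\Delta^2]&=2\tau_1\tau_4+8\tau_5,\\
-2\mathbf E[Q_1\Delta Q_5/Q_3]&=4\tau_5+4\mathbf E\big[Q_1(Q_7/Q_3-Q_5^2/Q_3^2)\big].
\end{aligned}$$
The terms in $\tau_5$ and in $\tau_1\tau_4$ cancel, leaving
$$\mathbf E[Q_1Q_3|\Xi d|^2]=\tau_1^2\tau_3-2\tau_2\tau_3+\mathbf E\Big[Q_1\Big(5\frac{Q_7}{Q_3}-4\frac{Q_5^2}{Q_3^2}\Big)\Big].$$
Since $Q_7\le t_*^2Q_5$, the expression in parentheses is at most $\max_x(5t_*^2x-4x^2)=\frac{25}{16}t_*^4$. Substituting in (3.2), we obtain
$$R_{\rm lin}-R\le\frac1{\tau_3}\Big\{\sum_it_i^4(F_{ii}+2)+\frac{25}{16}t_*^4\Big\}-\frac{2\tau_2}{\tau_1}.\tag{3.3}$$

The numbers $t_i(1+F_{ii})$ are the diagonal entries of $M^{1/2}(I+F)M^{1/2}$, whose largest eigenvalue is $\lambda_{\max}(\mathcal C)$. Hence (3.3) is at most $(2+\frac{25}{16})\lambda_{\max}(\mathcal C)$. $\square$

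PROOF OF COROLLARY 2. Pinsker's solution again has $u_i=\kappa a_i$ and $w_i=1-u_i$, now with $\sum_{i\le n}\sigma_i^2u_iw_i=\kappa^2\rho^2$. Restricting $\boldsymbol\theta$ to the first $n$ coordinates leaves $R_{\rm lin}$ unchanged and cannot increase $R$. In the restricted problem,
$$S=\operatorname{diag}(\sigma_i^2s_i),\qquad t_i=\sigma_i^2u_iw_i,\qquad F_{ii}=s_i .$$
Hence $t_i(F_{ii}+2)=\sigma_i^2(1-u_i^2)\le\sigma_*^2$.

By (3.3), $R_{\rm lin}-R$ is at most an average of these numbers with weights $t_i^3/\tau_3$, after one of them has been increased by $\frac{25}{16}t_i$. That one is at most
$$\sigma_*^2\max_u\Big\{1-u^2+\frac{25}{16}u(1-u)\Big\}=\Big(1+\frac{625}{2624}\Big)\sigma_*^2<\frac54\sigma_*^2 .\qquad\square$$

## APPENDIX: ASYMPTOTICS OF THE MINIMAX RISK

We prove Theorem 1. The weights, the radius and the noise level may all vary along the sequence of problems.

Assumptions. (A1) $n\to\infty$, and the empirical distribution of $u_1,\dots,u_n$ converges weakly to a probability measure $\nu$ with $\nu((0,1))=1$.

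(A2) $\lim_{\beta\downarrow0}\limsup\ n^{-1}\#\{i:1\le\kappa a_i<1+\beta\}=0$.

By scaling we take $\varepsilon=1$. Let
$$T=\sum_{i\le n}u_i^2\theta_i^2,\qquad q=\sum_{i\le n}u_iw_i\le n/4 .$$
The risk of the filter is $R_{\rm lin}-\omega(\boldsymbol\theta)$, where, on $\Theta$,
$$\omega=q-T-\sum_{i>n}\theta_i^2\ \ge\ \sum_{i>n}(\kappa^2a_i^2-1)\theta_i^2\ \ge\ 0 .$$
A prior $\pi$ on $\Theta$, with posterior mean $\delta_\pi$ and Bayes risk $B(\pi)$, therefore satisfies
$$R_{\rm lin}-B(\pi)=\mathbf E\,\omega+\mathbf E|\delta_\pi-W\mathbf X|^2 .\tag{A.1}$$

We use the minimax theorem for a compact set $\Theta\subset\ell^2$, which states that $R=\sup_\pi B(\pi)$ [10]. We also use Stein's identity [17]. If $g$ is a smooth vector field in finitely many coordinates, and $g$ and its derivatives grow at most polynomially, then
$$\mathbf E[g\cdot(\delta_\pi-W\mathbf X)]=\mathbf E[g\cdot(\boldsymbol\theta-W\mathbf X)]=\mathbf E\sum_i\{(1-w_i)X_ig_i-\partial_ig_i\}.\tag{A.2}$$

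For $f\in C[0,1]$ define
$$y(f)=\frac1{\sqrt{2n}}\sum_{i\le n}f(u_i)(u_i\theta_i^2-w_i),\qquad z(f)=\frac1{\sqrt{2n}}\sum_{i\le n}f(u_i)(u_iX_i^2-1).$$
In particular, $y(u)=(T-q)/\sqrt{2n}$.

Let $\mathcal P$ be the space of polynomials vanishing at $0$. To a nonnegative symmetric bilinear form $C$ on $\mathcal P$ we associate
$$\Gamma(f,h)=C(f,h)+\nu((1-w^2)fh).$$
We say that $C$ has *cost at most* $\ell$ if $C(u,u)=0$ and, for all finite families $f_a,h_a\in\mathcal P$,
$$2\sum_a\{\Gamma(f_a,h_a)-\nu(f_ah_a)\}-\frac12\sum_{a,b}\nu(f_af_b/u)\,\Gamma(h_a,h_b)\le\ell .\tag{A.3}$$

Suppose that $\Gamma=I+K$ is a bounded, positive and invertible operator. With $E=\sum_aU^{-1/2}f_a\otimes\Gamma^{1/2}h_a$, the left side of (A.3) is
$$2\langle E,U^{1/2}K\Gamma^{-1/2}\rangle_{\rm HS}-\tfrac12\|E\|_{\rm HS}^2 .$$
Its supremum is $\Phi(K)$. Hence $\Phi$ is convex, and for feasible $K$ the form $W^2+K$ has cost at most $\Phi(K)$.

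The first lemma treats arbitrary priors.

LEMMA 1. *If $R_{\rm lin}-B(\pi)\to\ell<\infty$ for priors $\pi$ on $\Theta$ along a subsequence, then there is a form of cost at most $\ell$.*

PROOF. Let $f\in\mathcal P$, so that $|f|\le cu$. Constants $c$ may depend on the test functions. Put $N=n^{-1}\sum_{i\le n}u_i^2X_i^2$. On $\Theta$ we have
$$N\le\frac12+\frac2n\sum_{i\le n}Z_i^2,\qquad |z(f)|\le c\sqrt n\,(1+N).$$
Splitting at the event $\sum_{i\le n}Z_i^2\le2n$ gives $\mathbf E[z(f)^2N]\le5\,\mathbf Ez(f)^2+o(1)$.

Apply (A.2) with $g_i=(2n)^{-1/2}f(u_i)X_i\,z(f)$. By (A.1) and the Cauchy–Schwarz inequality,
$$\mathbf Ez(f)^2\le c+c\{1+\mathbf Ez(f)^2\}^{1/2}.$$
So $z(f)$ is bounded in $L^2$, and consequently
$$\frac1n\sum_{i\le n}f(u_i)u_iX_i^2\to\nu(f)\quad\text{in }L^2,\qquad f\in\mathcal P .\tag{A.4}$$

The difference
$$\xi(f)=z(f)-y(f)=\frac1{\sqrt{2n}}\sum_{i\le n}f(u_i)u_i(2\theta_iZ_i+Z_i^2-1)$$
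has mean zero given $\boldsymbol\theta$. Its fourth moment is bounded, because $T\le n$. By (A.4),
$$\mathbf E\xi(f)^2=\frac1n\sum_{i\le n}f(u_i)^2u_i^2(2\mathbf EX_i^2-1)\to\nu((1-w^2)f^2).$$

Pass to a subsequence along which $y(u^j)$ and $\xi(u^j)$, $j\ge1$, converge jointly in law, and use the same letters for the limits. The products $y(f)\xi(h)$ and $\xi(f)\xi(h)$ are uniformly integrable. Therefore, if we define $C(f,h)=\mathbf E[y(f)y(h)]$ in the limit, then $\Gamma(f,h)=\mathbf E[z(f)z(h)]$.

We next show that $C(u,u)=0$. Let $I_\beta=\{i>n:\kappa a_i<1+\beta\}$ and $b=\mathbf E\sum_{I_\beta}\theta_i^2$. Taking $g_i=X_i1\{i\in I_\beta\}$ in (A.2) gives $b\le c(b+|I_\beta|)^{1/2}$. The remaining coordinates $i>n$ contribute at most $\omega/\beta$ to $\sum_{i>n}\theta_i^2$. Hence
$$\sqrt{2n}\,\mathbf E|y(u)|=\mathbf E\Big[\omega+\sum_{i>n}\theta_i^2\Big]\le c\big(1+\beta^{-1}+|I_\beta|^{1/2}\big).$$
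By (A2), $y(u)=0$ in the limit.

Finally, let $\psi$ be smooth and bounded, with bounded derivative. Put
$$\psi_a=\psi(z(h_a)),\qquad g_i=\frac{X_i}{\sqrt{2n}}\sum_af_a(u_i)\psi_a .$$
We have $\mathbf E|\delta_\pi-W\mathbf X|^2\ge2\mathbf E[g\cdot(\delta_\pi-W\mathbf X)]-\mathbf E|g|^2$. Using (A.2) and (A.4), and passing to the limit, we obtain
$$\ell\ge2\sum_a\mathbf E\big[z(f_a)\psi_a-\nu(f_ah_a)\psi'(z(h_a))\big]-\frac12\sum_{a,b}\nu(f_af_b/u)\,\mathbf E[\psi_a\psi_b].$$
Let $\psi$ tend to the identity and $\psi'$ to $1$, with $|\psi(x)|\le|x|$ and $|\psi'|\le1$. Dominated convergence gives (A.3). $\square$

Call a feasible operator *regular* if its range lies in $\{w^2f:f\in C[0,1]\}$.

LEMMA 2. *If some form has cost at most $\ell$, then for every $\eta>0$ there is a regular $K$ with $\Phi(K)\le\ell+\eta$.*

PROOF. Use (A.3) with the single pair $(cf,f)$ and optimize in $c$. This gives
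$$2\{\Gamma(f,f)-\nu(f^2)\}^2\le\ell\,\nu(f^2/u)\,\Gamma(f,f),$$
and hence
$$C(f,f)\le\Gamma(f,f)\le(2+\ell)\,\nu(f^2/u).\tag{A.5}$$
Since $\mathcal P$ is dense in $L^2(\nu/u)$, the forms and the inequality (A.3) extend to that space.

*Removing the ends.* Let $P$ be multiplication by the indicator of $[\beta,1-\beta]$. Define a bounded operator $K_1$ by
$$\langle f,K_1h\rangle=\Gamma(Pf,Ph)-\langle Pf,Ph\rangle .$$
Then $I+K_1\succeq\beta I$. Applying (A.3) on $P\mathcal H$ gives $\Phi(K_1)\le\ell$; in particular, $K_1$ is Hilbert–Schmidt.

The operator $C_1=W^2+K_1$ is nonnegative, because
$$\langle f,C_1f\rangle=C(Pf,Pf)+\|(I-P)wf\|^2 .$$
Since $C(u,u)=0$, we have $C(Pu,Pu)=C(u-Pu,u-Pu)$. Thus (A.5) gives $\langle u,C_1u\rangle\to0$ as $\beta\to0$. Put $e=w^2u/\nu(u^2w^2)$. By (A.5), $\langle Ue,C_1Ue\rangle$ is bounded uniformly in $\beta$.

*Reducing the rank.* Let $\Pi$ run through finite-rank orthogonal projections that converge strongly to $I$ and whose ranges consist of continuous functions with compact support in $(0,1)$. Set
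$$K_2=W\Pi(W^{-1}K_1W^{-1})\Pi W .$$
Since $I+W^{-1}K_1W^{-1}\succeq0$, we have $C_2=W^2+K_2\succeq0$. Also $K_2\to K_1$ in Hilbert–Schmidt norm, so $\Phi(K_2)\to\Phi(K_1)$. We can therefore arrange that $\Phi(K_2)\le\ell+\eta/2$ and that $\alpha=\langle u,C_2u\rangle$ is arbitrarily small, while $\langle Ue,C_2Ue\rangle$ stays bounded.

*Restoring the constraint.* Put $b=C_2u$ and
$$E=-e\otimes b-b\otimes e+\alpha\,e\otimes e .$$
Then $C_2+E=(I-e\otimes u)C_2(I-u\otimes e)$ is nonnegative and annihilates $u$. So $K_2+E$ is regular.

With $K_0$ as in (2.2) and $0<t<1$, let
$$K'=(1-t)K_2+tK_0,\qquad K=K'+(1-t)E .$$
The operator $K$ is regular. By convexity, $\Phi(K')\le\ell+\eta/2+t\Phi(K_0)$. Fix $t$ so that the last term is at most $\eta/4$.

It remains to compare $\Phi(K)$ with $\Phi(K')$. The operator $\Gamma'=I+K'$ dominates both $(1-t)C_2$ and $t(I+K_0)\succeq ctI$, for some $c>0$. Hence
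$$\|\Gamma'^{-1/2}b\|^2\le\frac{\alpha}{1-t},\qquad \|\Gamma'^{-1/2}e\|^2\le\frac{\|e\|^2}{ct}.$$
As $\alpha\to0$, it follows that $\Gamma'^{-1/2}E\Gamma'^{-1/2}$, and therefore $(I+K)^{-1}-\Gamma'^{-1}$, tends to zero in trace norm. Also $\operatorname{tr}UE\to0$, because $\langle Ue,b\rangle^2\le\alpha\langle Ue,C_2Ue\rangle$. Since
$$\Phi(K)=2\operatorname{tr}U\{K+(I+K)^{-1}-I\},$$
we conclude that $\Phi(K)-\Phi(K')\to0$. $\square$

The last lemma realizes every regular operator by priors on the surface of $\Theta$.

LEMMA 3. *If $K$ is regular, then $\limsup(R_{\rm lin}-R)\le\Phi(K)$.*

PROOF. Choose $f_1,\dots,f_d\in C[0,1]$, with $f_1$ a multiple of $u$, so that the functions $w^2f_a$ form an orthonormal basis of the range of $K$. Let $\bar K$ and $\bar U$ be the matrices of $K$ and of the compression of $U$ in this basis. Put $\Sigma_{ab}=\nu(w^2f_af_b)$. Then $\Sigma-I\succ0$.

The matrix $(\langle f_a,(W^2+K)f_b\rangle)$ equals $\Sigma+\Sigma\bar K\Sigma$. It is nonnegative and its first row vanishes. Let $\eta$ be a centered normal vector with this covariance, so that $\eta_1=0$. Write $\phi_\Sigma$ for the $N(0,\Sigma)$ density. Let $\Lambda_r$ be the law of $\eta$ conditioned on $|\eta|\le r$, divided by $\phi_\Sigma$. This is a finite measure with compact support.

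*The posterior under $\pi_0$.* Until the last step, probabilities refer to the prior $\pi_0$, under which the $u_iX_i^2$, $i\le n$, are independent $\chi^2_1$ variables. Put
$$\mathbf y=(y(f_a))_a,\qquad \zeta=(z(w^2f_a))_a .$$
Then $\zeta\to N(0,I)$ in law, and $\nabla\zeta_a\cdot\nabla\zeta_b\to2\bar U_{ab}$ in probability.

Given $\mathbf X$, the $\theta_i$ are independent $N(w_iX_i,w_i)$. With $c_i=(2n)^{-1/2}u_i\sum_at_af_a(u_i)$, the conditional characteristic function of $\mathbf y$ is
$$\chi(t)=\prod_{i\le n}(1-2\mathrm ic_iw_i)^{-1/2}\exp\Big\{-\mathrm ic_is_i+\frac{\mathrm ic_iw_i^2X_i^2}{1-2\mathrm ic_iw_i}\Big\}.$$
By (A1) and the linear independence of the $f_a$, a fixed proportion of the indices satisfy $|c_iw_i|\ge c|t|/\sqrt n$, whatever the value of $t$. Hence, uniformly in $\mathbf X$,
$$|\chi(t)|\le\prod_{i\le n}(1+4c_i^2w_i^2)^{-1/4}\le(1+c|t|^2/n)^{-cn}.\tag{A.6}$$

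Taylor expansion and the law of large numbers give, for each $t$,
$$\chi(t)=\exp\{\mathrm it\cdot\zeta-\tfrac12t^\top(\Sigma-I)t\}+o_P(1).$$
Differentiating the product gives
$$\nabla\chi(t)=\chi(t)\Big\{\mathrm i\sum_at_a\nabla\zeta_a+O\big(|t|^2(N/n)^{1/2}\big)\Big\},$$
where $N=n^{-1}\sum_{i\le n}u_i^2X_i^2=O_P(1)$.

By (A.6), $\mathbf y$ has a bounded continuous conditional density $p(\cdot\,|\mathbf X)$, and we may pass to the limit in the inversion formula. Define
$$h_n(\mathbf X)=\int p(\eta|\mathbf X)\,\Lambda_r(d\eta),\qquad h^{(r)}(\zeta)=\int\phi_{\Sigma-I}(\eta-\zeta)\,\Lambda_r(d\eta).$$
Then
$$h_n=h^{(r)}(\zeta)+o_P(1),\qquad \nabla h_n=\sum_a\partial_ah^{(r)}(\zeta)\nabla\zeta_a+o_P(1).\tag{A.7}$$
The functions $h_n$ are uniformly bounded, so $\mathbf Eh_n\to\mathbf Eh^{(r)}(\zeta)=1$, where on the right $\zeta\sim N(0,I)$.

*The prior.* Weight $\pi_0$ by a mollification of $\Lambda_r$ evaluated at $\mathbf y$, and let the mollifier shrink to a point. The weighted measures have a common compact support. Let $\pi$ be a weak limit point, normalized to have mass one. It is carried by $\{T=q\}$, so it is a prior on $\Theta$ with $\omega=0$.

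The marginal density of $\mathbf X$ under $\pi$, relative to that under $\pi_0$, is $h_n/\mathbf Eh_n$. Thus $\delta_\pi-W\mathbf X=\nabla\log h_n$, and (A.1) gives
$$R_{\rm lin}-R\le\frac{\mathbf E[|\nabla h_n|^2/h_n]}{\mathbf Eh_n}.\tag{A.8}$$

*A uniform bound.* We use a gradient estimate of the kind given by Hamilton [8]. Write $\mathbf X=\mathbf X'+\mathbf Z''/\sqrt2$, where $\mathbf X'$ is an observation of $\boldsymbol\theta$ with noise variance $\frac12$. The posterior variances given $\mathbf X'$ are at least $w_i/2$, so a bound of the form (A.6) applies to it too. Hence $h_n=\mathbf E[h'(\mathbf X')|\mathbf X]$, where $0\le h'\le m$ for a constant $m$ independent of $n$.

Differentiating, we get $\nabla h_n=\mathbf E[h'\Upsilon|\mathbf X]$ with $\Upsilon=2(\mathbf X'-\mathbf E[\mathbf X'|\mathbf X])$. Given $\mathbf X$, the vector $\Upsilon$ is centered normal with covariance at most $2I$. Jensen's inequality gives, for every vector $v$,
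$$\exp(v\cdot\nabla\log h_n)\le(m/h_n)\,e^{|v|^2}.$$
Therefore $|\nabla\log h_n|^2\le4\log(m/h_n)$, and $|\nabla h_n|^2/h_n\le2m$. By (A.7) and bounded convergence, the right side of (A.8) tends to
$$2\int\frac{(\nabla h^{(r)})^\top\bar U\,\nabla h^{(r)}}{h^{(r)}}\,\phi_I\,d\zeta .\tag{A.9}$$

*Removing the truncation.* Put $k_\eta(\zeta)=\phi_{\Sigma-I}(\eta-\zeta)/\phi_\Sigma(\eta)$. Then $k_\eta\phi_I$ is the density of $N(\Sigma^{-1}\eta,\,I-\Sigma^{-1})$, and $h^{(r)}$ is the mean of $k_\eta$ given $|\eta|\le r$.

By the Cauchy–Schwarz inequality, for large $r$ the ratio $|\nabla h^{(r)}|^2/h^{(r)}$ is at most twice the unconditional mean of $|\nabla k_\eta|^2/k_\eta$. That mean is integrable against $\phi_I$, so we may let $r\to\infty$ in (A.9).

The limit $h=\lim h^{(r)}$ makes $h\phi_I$ the centered normal density with covariance
$$I-\Sigma^{-1}+\Sigma^{-1}(\Sigma+\Sigma\bar K\Sigma)\Sigma^{-1}=I+\bar K .$$
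Thus $\nabla\log h=\bar K(I+\bar K)^{-1}\zeta$, and (A.9) tends to $2\operatorname{tr}\{\bar U\bar K^2(I+\bar K)^{-1}\}=\Phi(K)$. $\square$

PROOF OF THEOREM 1. Applying Lemma 2 to the forms $W^2+K$ shows that $\gamma(\nu)$ is also the infimum of $\Phi$ over regular operators. By Lemma 3,
$$\limsup(R_{\rm lin}-R)\le\gamma(\nu)<\infty .$$
Conversely, let $\ell=\liminf(R_{\rm lin}-R)$. By the minimax theorem there are priors with $R_{\rm lin}-B(\pi)\to\ell$ along a subsequence. Lemmas 1 and 2 then give $\gamma(\nu)\le\ell$. $\square$
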